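# The exact alignment power of relational Hoare logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relational Hoare logic RHL+ is known to be complete for alignment automata built on the control-flow graphs of two programs. We prove it complete for a strictly larger class of alignments. These may depend arbitrarily on the past of the two traces and, at each step, on a bounded amount of information about the future of each. We also prove the converse: over a fixed set of predicates on the data, RHL+ proves nothing else. With one added prophecy rule, the logic captures exactly the alignments that depend arbitrarily on the two complete traces. One pair of programs separates the resulting four levels, even when arbitrary Presburger predicates are allowed.

## 1. Previous results and what is new

A relational proof aligns the steps of two programs so that simple assertions suffice. Nagasamudram and Naumann [3] proposed measuring a logic by the alignments it can reproduce without new assertions about the data.

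The best previous result for ∀∀ properties is due to Banerjee, Nagasamudram and Naumann [1, 2]. Every proof by an annotated alignment automaton on the two control-flow graphs can be turned into an RHL+ proof, using the same assertions together with tests of a ghost program counter. The journal version [2] also treats ∀∃ properties. It notes that its alignments are local, and leaves aside alignments defined in terms of entire executions.

Farzan and Vandikas [4] consider the global condition that every trace of a product program has a provable reordering. The condition is undecidable, so their method uses a restricted class of reorderings. The recent logic RHHL [5] supports state-dependent alignment and is relatively complete, but relative completeness places no bound on the assertions needed.

We strengthen the ∀∀ theorem of [1, 2] as follows.

| Alignment may depend on | Proof system | Result |
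|---|---|---|
| current control points | RHL+, finite-valued ghosts | completeness [1, 2] |
| finitely many bits about each whole trace | RHL+, finite-valued ghosts | equivalence, Theorem 1(a) |
| those bits and the entire past | RHL+ | equivalence, Theorem 1(b) |
| both traces, arbitrarily | RHL+ with one prophecy rule | equivalence, Theorem 1(c) |

In every row the alignment may also test the given predicates on the current data. Theorem 2 shows that each row is strictly stronger than the one above it.

History and prophecy variables as a route to completeness go back to Abadi and Lamport [6]. Prophecies are used for ∀∃ hyperproperties in [7] and for final values in [8]. An analogous distinction between reasoning with and without prophecy is established for linearizability in [9]. What is new here is the three equivalences and the separations. The main construction (Section 4) stores a guess about the future in the nesting depth of loops, where it leaves no mark on the trace.

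## 2. Definitions and main theorems

### The logic

Commands over integer variables are

c ::= skip | a | c;c | if e₁→c₁ □ … □ eₙ→cₙ fi | do e₁→c₁ □ … □ eₙ→cₙ od.

An *action* a is an assignment or a havoc of one variable. The guards of an `if` must be exhaustive. A loop exits exactly when the disjunction *en* of its guards is false. In assertions, primes refer to the right store.

The judgment c | c′ : P ⇝ Q is *valid* if any two terminating executions from a pair of stores in P end in Q. Assertions are relations on stores, as in [1]. The rules of RHL+ are the following.

* **Prim.** Any valid a | a′ : P ⇝ Q, where each of a, a′ is an action or skip. This abbreviates the primitive axioms followed by consequence, and hides only the weakest precondition of Q.
* **Seq.** From c | c′ : P ⇝ R and d | d′ : R ⇝ Q, infer c;d | c′;d′ : P ⇝ Q.
* **If.** From b | b′ : P∧e∧e′ ⇝ Q for all branches e→b and e′→b′, infer P ⇝ Q for the two conditionals.
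* **Do** (after Beringer [10]). Suppose Q ⇒ (en = en′) ∨ (L∧en) ∨ (R∧en′). Suppose also that, for all branches e→b and e′→b′,

  b | skip : Q∧e∧L ⇝ Q,

  skip | b′ : Q∧e′∧R ⇝ Q,

  b | b′ : Q∧e∧e′∧¬L∧¬R ⇝ Q.

  Infer Q ⇝ Q∧¬en∧¬en′ for the two loops.
* **Conseq, Disj, False.** The usual rules for consequence, disjunction of preconditions, and a false precondition.
* **Rewrite.** Replace either command c by d when c ≃ d. This means that c = d is provable in Kleene algebra with tests (KAT) from two kinds of hypotheses: e = 0 for unsatisfiable e, and e₀;a;¬e₁ = 0 for valid triples {e₀}a{e₁}. A conditional is read as Σeᵢcᵢ and a loop as (Σeᵢcᵢ)\*¬en.
* **Ghost.** On each side, replace the assignments to a variable by skip, provided the variable occurs only in assignments to itself and the pre- and postcondition are independent of it.

Our one additional rule is:

* **Proph.** From c | c′ : P ⇝ ((p=h ∧ p′=h′) ⇒ Q), infer c | c′ : P ⇝ Q. Here p and h are distinct variables, p occurs in neither command, and P and Q are independent of p and p′.

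Proph is sound. Given two executions, reset p throughout each to the final value of h in that execution, and apply the premise.

### Proofs over a fixed vocabulary

In [1] the phrase "using essentially the same assertions" is left informal. A converse needs a definition.

Divide the variables into *data* variables and infinitely many *ghost* variables. A *vocabulary* consists of a finite set B of primitive tests on data and a finite set Π of relations on data stores. We require Π to contain the left and right copies of each test in B.

An *atom* is a nonempty class of data stores that agree on B. A *cell* is a nonempty class of pairs of data stores that agree on Π. Each cell lies over one pair of atoms. We identify a set of cells with its union.

A derivation is **admissible** if:

1. each action involves only data variables, or is an assignment involving only ghost variables;
2. each test is a Boolean combination of members of B and tests on ghosts;
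3. each assertion, including L and R in Do, is a Boolean combination of members of Π and relations on ghost stores;
4. the variables in Ghost and Proph are ghosts.

Conditions 1 and 2 also apply to the hypotheses used by Rewrite. Ghosts must be kept from reading the data, since otherwise they could copy it and the vocabulary would restrict nothing.

An admissible derivation is **finitary** if ghosts are only assigned literals and compared for equality with literals, like the program counter in [1]. In other admissible derivations we allow any function or predicate of ghost variables as an expression. The finitary results do not use this convention.

### Traces and alignments

A *flow graph* is a finite graph whose edges are labelled by tests or actions. It has an entry, and an exit with no outgoing edges. Every command has its usual control-flow graph, in which skip is an edge labelled true.

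For a ghost-free graph, a *run* is a path from entry to exit with an atom at each visited node, subject to two conditions. A test edge keeps the atom and must be true in it. An action a may lead from α to β if it can take some store in α to a store in β.

Deleting the test edges of a run gives its *trace*

u = α₀ℓ₁…ℓₙ, with *letters* ℓᵢ = (aᵢ, αᵢ).

Write |u| = n, write u[i] for the prefix with i letters, and write Tr(c) for the set of traces of c. Every terminating execution has a trace. A trace need not come from an execution, because it is only checked one step at a time.

Let u and v be traces with atoms αᵢ and α′ⱼ. Consider the grid [0,|u|]×[0,|v|], and call (|u|,|v|) its *last* point. From (i,j), the *left*, *right* and *joint* moves lead to (i+1,j), (i,j+1) and (i+1,j+1). Each move executes the next action on the sides that advance.

Let W assign to each point (i,j) a set of cells over (αᵢ,α′ⱼ). A move from (i,j) to (k,l) is *good* for a cell ξ if (k,l) is in the grid and the following holds: every pair of stores that the move can produce from ξ, and that lies over (αₖ,α′ₗ), belongs to W(k,l).

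We call W a **certificate** from P to Q if:

* every cell of P over (α₀,α′₀) is in W(0,0);
* W(|u|,|v|) ⊆ Q;
* at every point (i,j) but the last, every cell in W(i,j) has a good move.

Thus a certificate is an annotated alignment of two straight-line traces.

A **scheme** for c | c′ : S ⇝ T gives a certificate W_{u,v} from S to T for every u∈Tr(c) and v∈Tr(c′). No uniformity in u and v is required. This is the viewpoint of [4], with joint moves and case distinctions allowed.

A *colouring* κ assigns one of finitely many colours to each pair (u,i) with 0≤i≤|u|. The colour may depend in any way on all of u. A scheme

* is **finite-state** if, for some colourings κ and κ′, the set W_{u,v}(i,j) is a function of κ(u,i) and κ′(v,j);
* has **finite advice** if, for some colourings, it is a function of u[i], κ(u,i), v[j] and κ′(v,j).

### Results

**Theorem 1.** Fix a vocabulary. Let c and c′ be ghost-free commands whose primitive tests are in B, and let S and T be sets of cells. The judgment c | c′ : S ⇝ T

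* **(a)** has a finitary derivation in RHL+ if and only if it has a finite-state scheme;
* **(b)** has an admissible derivation in RHL+ if and only if it has a scheme with finite advice;
* **(c)** has an admissible derivation in RHL+ with Proph if and only if it has a scheme.

Call a vocabulary *Presburger* if its members are definable in Presburger arithmetic.

**Theorem 2.** There are three judgments J₁, J₂, J₃ about one pair of programs such that:

1. J₁ has a finitary RHL+ derivation over a Presburger vocabulary. No alignment automaton on the control-flow graphs proves it with Presburger annotations and alignment conditions.
2. J₂ has an admissible RHL+ derivation over a Presburger vocabulary, but no finitary one over any Presburger vocabulary.
3. J₃ has an admissible derivation with Proph over a Presburger vocabulary, but no admissible RHL+ derivation over any Presburger vocabulary.

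## 3. Preliminaries

**Lemma 3.** Let W be a certificate for u,v with postcondition Q. Suppose two executions realize the parts of u and v after i and j, starting from a pair in W(i,j). Then there is a sequence of moves to the last point along which their pair of stores always lies in W. In particular, they end in Q.

*Proof.* Repeatedly take a good move for the current cell. ∎

**Lemma 4 (contraction).** Let û and v̂ arise from u and v by inserting steps that leave the data unchanged. Let Ŵ be a certificate for û,v̂ from P to Q. Define W(i,j) as the union of Ŵ(î,ĵ) over the indices î and ĵ lying over i and j. Then W is a certificate for u,v from P to Q.

*Proof.* The initial condition is clear. Given ξ∈W(i,j), choose (î,ĵ) over (i,j) with ξ∈Ŵ(î,ĵ) and î+ĵ maximal.

If (î,ĵ) is last, then so is (i,j), and ξ⊆Q. Otherwise ξ has a good move at (î,ĵ). This move cannot consist only of inserted steps, since it would then put ξ at a later point over (i,j). So it projects to a move from (i,j) with the same effect on the data. That move is good, and (i,j) is not last. ∎

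An *annotated alignment automaton* on two flow graphs gives relations an, L, R, J at each pair of nodes, such that:

* an contains S at the pair of entries and is contained in T at the pair of exits;
* at every pair other than the pair of exits, an ⊆ L∪R∪J;
* L and J are empty when the left node is the exit, and R and J are empty when the right node is the exit;
* each left edge takes an∩L into the annotation at its target, and likewise for right edges with R and pairs of edges with J.

For control-flow graphs, these conditions follow from the hypotheses of the main theorem of [1].

**Proposition 5.** Suppose such an automaton is given on flow graphs with the same traces as c and c′, and its relations are sets of cells. Then there is a finite-state scheme.

*Proof.* Choose a run for each trace, and regard its test edges as inserted steps. On the grid of two runs, put at each point the cells of an that lie over the current atoms. The conditions above make this a certificate. Apply Lemma 4. The resulting W_{u,v}(i,j) depends only on the two atoms and the two sets of nodes visited at indices i and j. Use these as colours. ∎

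So the theorem of [1] is a special case of the "if" direction of Theorem 1(a).

Next we need a way to justify rewriting. Let E⊇B be a finite set of admissible primitive tests. Define the *E-traces* of a command in the same way as traces, using the atoms of E, which are classes of whole stores.

**Lemma 6.** If admissible commands c and d have their primitive tests in E and have the same E-traces, then c ≃ d. The hypotheses needed use only E and the actions of c and d.

*Proof.* Kozen and Smith [11] prove that two KAT terms denoting the same set of guarded strings are provably equal. We use their treatment of hypotheses.

Let *bad* be the sum of all unsatisfiable complete conjunctions θ over E and all impossible steps θ;a;θ₁, where a is an action of c or d. The permitted hypotheses give bad = 0. Let U be the star of the sum of these actions. The guarded strings of c outside U;bad;U are exactly its E-traces, and likewise for d. So KAT proves c + U;bad;U = d + U;bad;U, and c ≃ d follows. ∎

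Write `assume e` for do ¬e→skip od. A *block* is an admissible action or skip, followed by any number of ghost assignments and assumptions of admissible tests. We omit a leading skip.

**Lemma 7.** Every valid judgment between two blocks, with admissible pre- and postcondition, has an admissible derivation. The derivation is finitary if the blocks and assertions are.

*Proof.* By Seq and the unit laws for skip, we can treat everything after the two leading commands one command at a time, working backwards with weakest preconditions.

For a ghost assignment, the weakest precondition is a substitution in the ghost relations. It is admissible, and Prim applies.

For assume e with postcondition Q, the weakest precondition is e⇒Q. To derive this step, rewrite the opposite skip as do false→skip od, and apply Do with invariant e⇒Q and L=R=true.

What remains is a valid judgment between the two leading commands, which is an instance of Prim. ∎

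## 4. Making a program guess its colours

Fix c, put X=Tr(c), and let κ be any colouring of X. We build a single loop that keeps the prefix of the trace in a ghost h and the current colour in a ghost z. We then show that a proof about this loop yields a proof about c.

There are two versions of the construction. In the *finitary version*, delete every mention of h and read assignments to h as skip.

### The loop

A *word* is an atom followed by letters (a,α), where a is an action of c. If c has no action, add an arbitrary data action to the alphabet. Identify words with integers by a bijection.

The language X is regular, so it has finitely many residuals X/w = {y : wy∈X}. Refine the colouring so that the new colour of (u,i) records:

* the old colour, the atom αᵢ, and the residual X/u[i];
* if i<|u|, the letter ℓᵢ₊₁ and the old colour of (u,i+1);
* if i=|u|, the mark *final*.

From now on κ denotes the refined colouring. Number the non-final colours 1,…,K, adding an unused one if necessary so that K≥1. Give the final colours larger numbers.

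The *view* of (u,i) is the pair (u[i],κ(u,i)), or just κ(u,i) in the finitary version. Define two families of tests.

* σ(α,k) says that some u∈X starts with α and has κ(u,0)=k.
* τ(k,ℓ,k₁) says that some (u,i) has view (h,k), next letter ℓ, and κ(u,i+1)=k₁.

Each σ is a constant. Each τ is a test on h, and is a constant in the finitary version.

Form a graph on the colours, with a block β_e on each edge e.

* For every atom α and colour k there is a *start edge* into k, with block

  assume α∧σ(α,k); h:=α.
* For every k≤K, letter ℓ=(a,α) and colour k₁ there is a *step edge* k→k₁, with block

  a; assume α∧τ(k,ℓ,k₁); h:=hℓ.

Let β⁺_e be β_e followed by z:=k, where k is the target of e. Let t be a third ghost, and let

C = t:=K; t:=K−1; …; t:=0,

where the right-hand sides are literals. The program we want is

```
F  =  if  □ (start edges e)       true → β⁺_e; C  fi;
      do  □ (step edges e: k→k₁)  z=k  → β⁺_e; C  od
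```

Construct F′ from c′ and κ′ in the same way.

**Proposition 8.** From F | F′ : S ⇝ T one can derive c | c′ : S ⇝ T by admissible uses of Rewrite and Ghost. In the finitary version these uses are finitary.

The difficulty is that Ghost cannot remove z while the program tests it. The usual translation of an automaton into a regular expression does not help, because a loop cannot exit nondeterministically. (See [12] for a related obstruction.) We use the countdown C to move z into the control structure.

*Proof.* We treat the left side; the right is the same. Let ρ(k) be the test "(h,k) is a view". Let E consist of:

* the tests in B;
* the tests t=0,…,t=K, and z=k for each colour k;
* all tests τ and ρ, and the test X/h=Y for each residual Y.

The last group is omitted in the finitary version. Along an E-trace, a test keeps its value until one of its variables is assigned. The values of t and z are known exactly once they have been assigned.

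**Step 1: replace tests of z by nesting depth.** Put d(k)=k for k≤K, and d(k)=0 for final k. Let *dec* be the conditional that executes t:=j−1 when t=j∈{1,…,K}, and skip otherwise.

Define commands N_s for s=2K,…,1 by downward recursion. For s>K let N_s=dec. For s≤K let

```
N_s  =  do  □ (step edges e: s→k)
            t=0 → β⁺_e; t:=K; N_{K+d(k)}; N_{K+d(k)−1}; …; N_{s+1}
        od;
        dec
```

The descending list is empty when K+d(k)=s. Finally let

```
N  =  if  □ (start edges e into k)
          true → β⁺_e; t:=K; N_{K+d(k)}; …; N_1
      fi
```

Whenever control in N reaches the beginning of a copy of N_s, the remaining program is N_s;N_{s−1};…;N_1. This holds initially, and the recursion preserves it. Hence, after a block β⁺_e with target k and the assignment t:=K, the remaining program is

N_{K+d(k)}; …; N_1.

Its first K factors are entered with t=K,K−1,…,1. Each therefore skips its loop, if it has one, and executes dec. Together with t:=K they perform exactly the actions of C.

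At that point t=0, and the remaining program is N_{d(k)};…;N_1. If k is final, the program has ended. Otherwise it is at the loop of N_k and must take a step edge out of k.

Thus the E-traces of N are exactly those of the commands

β⁺_{e₀}; C; β⁺_{e₁}; C; …; β⁺_{eₙ}; C,  (1)

where e₀…eₙ is a path from a start edge to a final colour. These are also the E-traces of F. By Lemma 6, F ≃ N.

The command N never tests z, so Ghost removes z. Call the result N⁻. The analysis above used only t. Hence the E-traces of N⁻ are given by (1) with β in place of β⁺.

**Step 2: forget the guesses.** Obtain c⁺ from c by prefixing

if □_α α → h:=α fi; C

and by inserting, after every action a,

if □_α α → h:=h(a,α) fi; C.

A *decoration* of a word u=α₀ℓ₁…ℓₙ is an E-trace that has the data atoms of u and the action sequence

h:=α₀, C, a₁, h:=hℓ₁, C, …, aₙ, h:=hℓₙ, C.

The E-traces of c⁺ are exactly the decorations of words in X.

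In a decoration, let θᵢ be the valuation of the tests on h after the update belonging to index i. By Step 1, the E-traces of N⁻ are the decorations for which there are colours k₀,…,kₙ such that

only kₙ is final, σ(α₀,k₀) holds, and θᵢ₋₁ satisfies τ(kᵢ₋₁,ℓᵢ,kᵢ) for 1≤i≤n.  (2)

We show that such colours exist if and only if u∈X.

Suppose (2) holds. By σ, the residual recorded in k₀ is X/α₀. Each τ in (2) is satisfiable, so the residual in kᵢ is obtained from the one in kᵢ₋₁ by reading ℓᵢ. Hence kₙ records X/u. Also kₙ is a final colour that actually occurs, so its residual contains the empty word. Thus u∈X.

Conversely, suppose u∈X. In the finitary version take kᵢ=κ(u,i).

In the other version, θᵢ need not be the valuation of the true prefix u[i], since E-traces are only locally consistent. However, θ₀ is the valuation of α₀. Moreover, for each i≥1 there is a word wᵢ satisfying θᵢ₋₁ such that wᵢℓᵢ satisfies θᵢ. By induction, θᵢ asserts X/h=X/u[i]. Any word satisfying θₙ is therefore in X, so θₙ satisfies ρ(kₙ) for some final kₙ.

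Now work backwards. If θᵢ satisfies ρ(kᵢ), then wᵢℓᵢ is a prefix of some ũ∈X that has colour kᵢ there. Put kᵢ₋₁=κ(ũ,|wᵢ|), which is not final. Then wᵢ, and hence θᵢ₋₁, satisfies both τ(kᵢ₋₁,ℓᵢ,kᵢ) and ρ(kᵢ₋₁). At index 0, ρ(k₀) gives σ(α₀,k₀). This proves (2).

By Lemma 6, N⁻ ≃ c⁺. In c⁺, each of h and t occurs only in assignments to itself, so Ghost removes both. What is left is c with extra skips and exhaustive conditionals whose branches are skip. This rewrites to c. ∎

## 5. From schemes to derivations

By Proposition 8, it suffices in each case to derive F | F′ : S ⇝ T. We use If for the two initial conditionals and Do for the two loops, and then Seq and Conseq. All premises of If and Do are judgments between blocks. By Lemma 7 we need only check that they are valid.

### Parts (a) and (b)

Apply Section 4 to the colourings that come with the scheme, using the finitary version for (a). The refinement of the colours ensures:

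(∗) The views of (u,i) and (v,j) determine W_{u,v}(i,j), and determine which moves are good for each cell there.

Let Q say that (h,z) and (h′,z′) are views of some (u,i) and (v,j), and that the current cell belongs to W_{u,v}(i,j). Let L say in addition that the left move is good for that cell, and let R say the same for the right move. Each of these assertions is a finite union of cells conjoined with ghost relations, so it is admissible. In case (a) it is finitary.

*Start.* Suppose two start blocks terminate from S. The tests σ supply traces u and v whose views at index 0 are the new ghost values. The current cell lies in S and over their initial atoms. So it belongs to W_{u,v}(0,0), and Q holds.

*Side condition.* Under Q, the left loop is enabled exactly when i<|u|, and similarly on the right. If exactly one loop is enabled, the move on that side is the only available move, so it is good.

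*Left premise.* Suppose Q∧L∧z=k holds, and the body for a step edge (k,ℓ,k₁) terminates. Its test τ supplies a pair (u,i) with the old view, next letter ℓ, and next colour k₁. Let (v,j) have the right-hand view.

By (∗), the left move is good for the old cell at (i,j) in W_{u,v}. The body executes the action of ℓ and checks its atom. Hence the new cell belongs to W_{u,v}(i+1,j). The new value of (h,z) is the view of (u,i+1), so Q holds. The right premise is symmetric.

*Joint premise.* Here both loops are enabled and neither one-sided move is good. So the joint move is good. Apply the preceding argument on both sides.

*Exit.* When both loops are disabled, Q places the cell in some W_{u,v}(|u|,|v|), which is contained in T.

This proves the "if" directions of (a) and (b).

### Part (c)

Let W be any scheme. Apply Section 4 with h present, starting from constant colourings. For i<|u|, the refined colour κ(u,i) then depends only on u[i+1].

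Take a fresh ghost p. Let G be the assertion

p∈X, h is a prefix of p, and z=κ(p,|h|).

Let G′ be its right-hand counterpart, and put Γ=G∧G′. Let V say that (h,z) and (h′,z′) are views. Define

* Q = V ∧ (Γ ⇒ the current cell is in W_{p,p′}(|h|,|h′|));
* L = (Γ ⇒ the left move is good for the current cell at that point);
* R = (Γ ⇒ the right move is good for the current cell at that point).

The tests σ and τ ensure that V is established and preserved. If Γ holds after the start blocks, then p and p′ begin with the current atoms. The cell is in S, so it is in W_{p,p′}(0,0). Thus Q is established.

Suppose the body for (k,ℓ,k₁) runs from h=w and z=k, and G holds afterwards. Then wℓ is a prefix of p. The test τ says that some trace extending wℓ has colour k at index |w|. That colour depends only on wℓ, so κ(p,|w|)=k. Thus G held before the step, and the step followed p.

Consequently, if Γ holds after a left, right or joint iteration, then it held before, and the iteration was the corresponding move in the grid of p and p′. This move is good: by L in the left premise, by R in the right premise, and by ¬L∧¬R and the definition of a certificate in the joint premise. So all premises preserve Q.

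The side condition holds as before when Γ is true. When Γ is false, it holds because L and R are both true.

At exit, V and the finality of z give h∈X and z=κ(h,|h|), and likewise on the right. If p=h and p′=h′, then Γ holds, and the cell lies at the last point of W_{p,p′}, hence in T. We have derived

F | F′ : S ⇝ ((p=h ∧ p′=h′) ⇒ T).

One use of Proph proves the "if" direction of (c).

## 6. From derivations to schemes

Intermediate judgments contain ghosts, so we extend the definitions. A *state* is now a pair (α,g) of an atom and a ghost store. In runs and traces, data actions change α as before and keep g. Ghost assignments keep α and update g exactly.

Once the two ghost stores are fixed, an admissible assertion is a set of cells. In a certificate we evaluate the precondition at the initial ghost stores and the postcondition at the final ones.

We first choose runs so that they depend on the future only to a bounded extent. For a chosen run of u, let γ(u,i) be its path of test edges at index i, including the starting node. This path lies between actions i and i+1, with the evident meaning for i=0 and i=|u|.

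**Lemma 9.** For each admissible command, runs can be chosen for all its traces so that:

1. γ(u,i) repeats no node;
2. u[i] and γ(u,i) determine the chosen run up to the end of γ(u,i).

*Proof.* Consider partial runs from the entry that are empty or end with an action. By induction on |w|, we choose one such run r(w,n) for each trace prefix w and end node n for which one exists.

For |w|=0 take the empty run. For a one-step extension of w, take any suitable partial run. Replace its part up to the end of action |w| by the chosen r(w,m) with the same end node m. Then remove cycles from the test edges that follow. The state is constant along test edges, so this is still a partial run with the same trace and end node.

In the same way, choose the complete run of u as some r(u,m) followed by a cycle-free path of tests. For every i, this run begins with r(u[i],m), where m is the first node of γ(u,i). ∎

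### Constructing the certificates

We show by induction that every judgment in an admissible derivation has a scheme. We use the fact that a good move stays good when the sets W(i,j) are enlarged.

**Prim.** Put the cells of P over the initial atoms at the first point, and the cells of Q over the final atoms at the last point. If these points differ, validity makes the move between them good. If they coincide, validity says P⊆Q.

**False, Conseq, Disj.** Take, respectively, the empty certificate, the premise's certificate, and the pointwise union of the two premises' certificates.

**Rewrite.** Sets of traces form a KAT, with sets of states as tests and with concatenation at a common state as product. In this KAT a command c denotes Tr(c). Every state and every single step is realized by actual stores, so the admissible hypotheses hold. Hence c ≃ d implies Tr(c)=Tr(d), and we keep the same scheme.

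**If.** The chosen runs select one branch on each side, whose guard holds in the initial state. Use the certificate from the corresponding premise.

**Seq.** The chosen runs split u into pieces u₁,u₂ and v into pieces v₁,v₂. Take the union of the certificate for u₁,v₁ and the translated certificate for u₂,v₂. A cell at the last point of the first satisfies the intermediate assertion, so it also belongs to the second at its first point. The certificate conditions follow.

**Do.** Call an index a *cut point* if the chosen run visits the head of this loop there. The *pieces* of u are its cut points, regarded as traces of skip, and the segments between consecutive cut points. Each segment is a nonempty trace of a loop body whose guard holds in its first state. Both 0 and |u| are cut points, and at a cut point i the loop is enabled exactly when i<|u|.

For a pair of pieces that includes a segment, take the certificate from the appropriate premise. For a pair of cut points, take the cells of the invariant Q over the current atoms. Let W be the union of all these, translated into position. The initial condition holds because (0,0) is a pair of cut points.

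A cell contributed at a non-last point of its own certificate retains its good move. Any other cell lies in Q at a pair of cut points. If that pair is the last point of the grid, both loops are disabled, as the postcondition requires. If not, there are three cases.

* If L∧en holds, the cell satisfies the precondition of the left premise for the next left segment.
* If R∧en′ holds, the same applies on the right.
* Otherwise the side condition gives en=en′. Both are true, since the point is not last. So ¬L∧¬R holds, and the cell satisfies the precondition of the joint premise for the next two segments.

In each case the cell lies at the first point of a certificate with more than one point. It therefore has a good move.

**Ghost.** Erasure replaces certain assignment edges by skip edges. The chosen run for a trace u of the erased command thus lifts to a run of the original command, with the same initial state and some trace û. The lift exists because no guard and no other assignment reads the erased variable.

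Apply Lemma 4 to the premise's certificate for û,v̂. The final ghost stores differ from those of u,v only in the erased variables, on which the postcondition does not depend.

**Proph.** In each of u and v, reset p throughout to the final value of h. The results are still traces. The premise's certificate for them is a certificate for u,v from P to Q.

### Bounding the information used

Suppose now that Proph is not used. We strengthen the induction: the scheme has finite advice, and it is finite-state if the derivation is finitary.

Every colour will record the current atom. In the finitary case it will also record the current truth values of the finitely many ghost tests x=n that occur in the derivation. An assertion of the derivation, evaluated at the current ghost stores, is then determined by the two colours in the finitary case. In general it is determined by the two prefixes.

For Prim it remains only to record the index, which is 0 or 1. The cases False, Conseq and Rewrite are immediate. For Disj, pair the premises' colours.

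In the remaining cases, each (u,i) has a list of *local indices* (x,k), of bounded length.

* For If, Seq and Do, these are the positions of i in the pieces containing it. For If the only piece is u. There are at most three such pieces.
* For Ghost, these are the indices of û over i. By Lemma 9(1), their number is at most the number of nodes of the flow graph.

The set W_{u,v}(i,j) is a union over pairs of local indices. Each term is either an entry of a premise's certificate or, for two cut points, the cells of the loop invariant over the current atoms.

Add γ(u,i) to the colour of (u,i). For each local index, also add the branch or subcommand it belongs to, and its colours in the schemes of all relevant premises. There are finitely many possibilities.

In the finitary case these data determine every term of the union, by the induction hypothesis. In the general case we also need the local prefixes x[k]. By Lemma 9(2), these are determined by u[i] and γ(u,i).

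This completes the induction. For the ghost-free conclusion, restrict to traces with one fixed ghost store. The three "only if" directions follow, and Theorem 1 is proved. ∎

## 7. The hierarchy is strict

Let c=D;I and c′=D′;I, where

```
D   =  do m>0 → x:=2x; y:=2y; m:=m−1 od

D′  =  do m>0 → x:=2x; m:=m−1 od;
       do n>0 → y:=2y; n:=n−1 od

I   =  do f=1 → r:=r+1  □  f=1 → f:=0 od
```

The precondition is

S = (m=m′=n′ ∧ x=x′ ∧ y=y′ ∧ r=r′=1).

For s=1,2,3, let J_s be the judgment c | c′ : S ⇝ T_s, where

T_s = (r=r′ ⇒ x=x′) ∧ (Y_s ⇒ y=y′),

Y₁ = (r=1<r′),  Y₂ = (r′=2r),  Y₃ = (r≠r′).

Proving x=x′ and proving y=y′ need different alignments of D with D′. Which equality is needed is decided only afterwards, by I.

### Existence of derivations

The *x-alignment* runs D in lockstep with the first loop of D′. It performs the doublings of x jointly, the left doubling of y alone, and the decrements jointly, maintaining m=m′ ∧ x=x′. It then runs the second loop of D′ alone, maintaining x=x′.

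The *y-alignment* first runs the first loop of D′ alone, and then runs D in lockstep with the second. It performs the doublings of y jointly, the left doubling of x alone, and the decrements jointly. It maintains m=n′ ∧ y=y′.

Both alignments preserve r=r′=1. Suppose two traces disagree on the number of iterations to be run in lockstep. At the first disagreement, no cell over their atoms satisfies the assertion, so the certificate can be empty from there on.

For k∈{1,2}, the *k-comparison* aligns the two copies of I. The right side increments when r′<kr, and the left side increments when r′=kr. Once the side that is due has no increments left, the other side performs its remaining increments. The assignments f:=0 come last.

The assertions r′−kr=0, −1, −2 and r′−kr<0, >0 suffice for this comparison, and they certify the final sign of r′−kr. Call one plus the number of increments in a trace its *value*.

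**J₃.** If the two values are equal, use the x-alignment. Otherwise use the y-alignment. Follow it by the 1-comparison. This is a scheme.

**J₂.** Let χ(q) be the parity of the exponent of 2 in q, and let q and q′ be the values of the two traces.

* If χ(q)=χ(q′), then q′≠2q. Use the x-alignment and the 2-comparison.
* If χ(q)≠χ(q′), then q′≠q. Use the y-alignment and the 1-comparison.

Colour each index by χ of the trace's value and by the next letter, if any. The prefixes and these colours determine whether a grid point is on the alignment, and which assertion it carries. So the scheme has finite advice. This example was suggested by the gap between colourability and regular colourability studied in [13].

**J₁.** On each side, use a flow graph that begins by choosing between two copies of the program. In the first copy I makes no increment, and in the second it makes at least one. These graphs have the same traces as c and c′.

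Use the y-alignment if the left side chose the first copy and the right side chose the second. Otherwise use the x-alignment. Then run the two copies of I one after the other, asserting r=1 or r>1 on each side according to its node. Moves and assertions depend only on the nodes, so Proposition 5 gives a finite-state scheme.

These constructions use finitely many predicates, all Presburger. Theorem 1 gives the three derivations.

### The obstruction

Fix any Presburger vocabulary in which the programs and the specification can be expressed. By quantifier elimination, write each of its members as a Boolean combination of congruences and inequalities λ>0, where λ is an affine form with integer coefficients. Write each test in B using only the variables of its own side.

Let μ≥1 be a common multiple of the moduli. Choose N≥1 so that 2ᴺ exceeds the absolute value of every coefficient.

For a parameter M, start from the pair of stores with

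m=m′=n′=2N,  x=x′=M,  y=y′=M²,  r=r′=f=f′=1,

and all other variables zero. Let u_q and v_q be the traces of the left and right executions that end with r=q. Put

Z = [0,3N]×[0,4N].

This rectangle covers the first half of D and the first loop of D′. The executions within Z do not depend on q.

**Lemma 10.** For every H and all sufficiently large M, the following holds. Let q,q₁,q₂≤H, with (q₁,q₂) satisfying Y_s. Then no certificate from S to T_s for (u_q,v_q) agrees on Z with such a certificate for (u_{q₁},v_{q₂}).

*Proof.* Perturb an execution by adding μ to the initial left value of x. The same actions can be performed, since no guard mentions x.

Consider a grid point where x has been doubled e times and x′ has been doubled e′ times. The unperturbed value of a form λ there is a polynomial in M. Its coefficient of M is

A·2^e + A′·2^{e′},

where A and A′ are the coefficients of x and x′ in λ. The perturbation changes λ by A·2^e·μ, which does not depend on M. It changes no congruence.

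If A=0, then λ is unchanged. Suppose A≠0, and either A′=0 or |e−e′|≥N. Then the displayed coefficient is nonzero, by the choice of N. So |λ| tends to infinity with M, and for large M the perturbation does not change its sign.

Given H, only finitely many executions, points and forms are involved. Hence, for all large M:

* the perturbation leaves the left trace unchanged, since its tests have A′=0;
* it leaves the cell unchanged at every point where |e−e′|≥N.

The same conclusions hold for a perturbation of y, by considering the coefficient of M² and the numbers of doublings of y and y′.

Now suppose the two certificates agree on Z. Apply Lemma 3 to the first, from (0,0), and stop at the first point (i,j) with i=3N or j=4N. This point is in Z. So the cell ξ of the unperturbed stores there belongs to both certificates.

If j=4N, then x′ has been doubled 2N times and x at most N times. Perturb x in the executions with values (q,q). They have the same traces and pass through ξ at (i,j). By Lemma 3 they end in T_s. But they end with r=r′ and x≠x′, a contradiction.

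If i=3N, then y has been doubled N times and y′ not at all. Perturb y in the executions with values (q₁,q₂), and apply Lemma 3 to the second certificate. They end with Y_s true and y≠y′, again a contradiction. ∎

### Non-existence

**J₁.** Suppose there were an annotated alignment automaton on the control-flow graphs, with Presburger relations. Put its relations into the vocabulary. The runs for v₁ and v₂ coincide throughout D′. So the certificates that Proposition 5 constructs for (u₁,v₁) and (u₁,v₂) agree on Z. This contradicts Lemma 10 with H=2.

**J₃.** By Theorem 1(b), an admissible RHL+ derivation would give a scheme with finite advice, say with K right-hand colours. Take H=K^{4N+1}+1 and M large. Two distinct traces v_q and v_{q′} with q,q′≤H have the same colours at the indices 0,…,4N. They also have the same prefixes there. So the certificates for (u_q,v_q) and (u_q,v_{q′}) agree on Z, contradicting Lemma 10.

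**J₂.** By Theorem 1(a), a finitary derivation would give a finite-state scheme, say with K right-hand colours.

Consider the right store during I, with r≤H. For large M, an inequality that involves x or y has a constant truth value there. Any other inequality has, for each value of f, a truth value that is constant for r≥r₀. The threshold r₀≥1 can be chosen independently of H and M. Thus, for r₀≤r≤H, the atom depends only on f and on r modulo μ.

Choose a multiple q of μ·K! with q≥r₀+μK. Take H=2q and M large. Consider the K+1 indices of v_q at which f=1 and

r = r₀, r₀+μ, …, r₀+Kμ.

Two of them, j and j+δ, have the same colour, and δ divides q. Since the scheme is finite-state,

W_{u_q,v_q}(i,j) = W_{u_q,v_q}(i,j+δ) for every i.

Repeat the strip of the certificate between j and j+δ a further q/δ times. The certificate conditions involve only adjacent indices, so the result is again a certificate. By the periodicity of the atoms, its right trace is v_{2q}. The strip lies beyond Z, so the new certificate agrees with the original on Z. Since (q,2q) satisfies Y₂, this contradicts Lemma 10.

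Theorem 2 is proved. ∎

## 8. Scope

The results concern ∀∀ partial correctness. We do not treat the ∀∃ logic of [2]. The converses and lower bounds are about the stated rules, with ghosts that do not read data. They do not bound extensions of RHL+ by other principles. In particular, a conjunction rule can combine several alignments of the same pair of traces, and it would prove the judgments of Section 7.
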